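\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\car}{char}

\begin{document}

\title[Cyclic covers and the Weil bound]{The power sieve with one-variable character sums,\\ with an application to cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many points of height less than $q^b$ in $\PP^n(\F_q(T))$ lift to a given smooth cyclic cover of prime degree? Bucur, Cojocaru, Lal\'in and Pierce proved the upper bound $O\big((q^b)^{n+1/(n+2)}\,b^{(n+1)/(n+2)}\big)$. We give a short proof of their theorem, with the same powers of $q^b$ and $b$. It needs no Fourier expansion, no dual varieties, and none of the estimates of Deligne or Katz. The only character sum estimate that we quote is Weil's bound in one variable.
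\end{abstract}

\maketitle

\section{Introduction}

We study the following problem: how often is the value of a form a perfect power? Geometrically, this asks how many rational points of projective space lift to a cyclic cover.

To fix the setting, let $K=\F_q(T)$ and $\cO_K=\F_q[T]$. Let $F\in\cO_K[X_0,\dots,X_n]$ be a form of degree $m$, and let $\ell$ be a prime divisor of $m$. The equation
\[
\Y:\qquad X_{n+1}^{\ell}=F(X_0,\dots,X_n)
\]
defines a subscheme of the weighted projective space $\PP^{n+1}_K(1,\dots,1,m/\ell)$, and forgetting the last coordinate gives a cover $\eta:\Y\to\PP^n_K$. A point of $\PP^n(K)$ with coprime coordinates $x_i\in\cO_K$ has height $\max_i q^{\deg_T x_i}$. As in \cite{BCLP23}, put
\begin{align*}
N(\Y,K,\eta;b)&:=\#\{[x]\in\eta(\Y(K)) : [x]\text{ has height less than }q^b\},\\
M_n(F;b)&:=\#\{x\in\cO_K^{n+1} : \deg_T x_i<b\text{ for all }i,\ F(x)=y^\ell\text{ for some }y\in\cO_K\}.
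\end{align*}
For integral $b$, the trivial bound for either quantity is $(q^b)^{n+1}$.

\subsection{Serre's question}
Over a number field, Serre \cite[Ch.~13]{Ser97} used the large sieve to save $1/2$ in the exponent of the trivial bound for any thin subset of projective space. He asked whether one can save $1$, up to logarithms. Over $\F_q(T)$, a saving of $1/2$ follows from the work of Browning and Vishe \cite{BV15}. For smooth cyclic covers, Bucur, Cojocaru, Lal\'in and Pierce \cite{BCLP23} saved $(n+1)/(n+2)$. We refer to \cite{BPW26} for a survey of the subject.

\subsection{Main goals}
This paper has two goals:
\begin{enumerate}
\item[(I)] to give a simpler proof of the main theorem of \cite{BCLP23}, at full strength;
\item[(II)] to deduce it from an explicit sieve inequality, whose proof needs cancellation only in character sums of one variable.
\end{enumerate}

\subsection{Main results I: counting rational points}
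The following statement combines \cite[Thm.~1.1]{BCLP23} with its affine form \cite[Thm.~5.1]{BCLP23}.

\begin{theorem}[Points on a Prime Degree Cyclic Cover]\label{thm:main}
Let $q$ be an odd prime power, $\ell$ a prime, and $n\ge2$. Let $F\in\F_q[T][X_0,\dots,X_n]$ be a form of degree $m\ge2$, where $\car\F_q\nmid m$. Suppose that:
\begin{enumerate}
\item[(i)] $\ell$ divides both $m$ and $q-1$;
\item[(ii)] the hypersurface $F=0$ in $\PP^n_{\overline K}$ is nonsingular.
\end{enumerate}
Then, for all $b\ge1$,
\[
N(\Y,K,\eta;b)\le M_n(F;b)\ll_{\ell,m,n,q,F}\big(q^b\big)^{(n+1)-\frac{n+1}{n+2}}\,b^{\frac{n+1}{n+2}}.
\]
\end{theorem}

The proof in \cite{BCLP23} sieves with primes of a fixed degree and expands the resulting sums into mixed character sums in $n+1$ variables. These are bounded by theorems of Deligne, Katz and Rojas-Le\'on, in cases governed by the dual of the hypersurface $F=0$. One must then control the reductions of the dual, count its points of bounded height, and average over the sieving primes. We keep the sieving set and the final choice of parameters, and we need none of the steps in between.

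Let us recall the related results. Over $\Q$, the analogue of Theorem \ref{thm:main} is due to Munshi \cite{Mun09} and Bonolis \cite{Bon21}. It was extended, up to an $\varepsilon$ in the exponent, to more general covers in \cite{BP24} and to singular ones in \cite{BPW25}. Heath-Brown and Pierce \cite{HBP12} reached Serre's exponent for smooth cyclic covers over $\Q$ when $n\ge9$. All of these arguments rely on Deligne's theorem for sums in many variables. By the determinant method, Buggenhout, Cluckers, Salberger, Santens and Vermeulen \cite{BCSSV25} answered Serre's question over every global field for covers of degree at least $4$. Thus a stronger bound for $N(\Y,K,\eta;b)$ is known when $\ell\ge5$. For $\ell=2,3$ their exponent is $n-1+2/\sqrt\ell$, which does not give Theorem \ref{thm:main} if $\ell=2$, or if $\ell=3$ and $n\ge5$.

\subsection{Main results II: an explicit sieve inequality}
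A \emph{prime} of $K$ is a monic irreducible $\pi\in\cO_K$, and $k_\pi:=\cO_K/(\pi)$. We call $\pi$ \emph{good} if the $n+1$ partial derivatives of $F \bmod \pi$ have no common zero in $\PP^n(\overline{k}_\pi)$.

\begin{theorem}[Explicit Sieve Inequality]\label{thm:sieve}
Keep the hypotheses of Theorem \ref{thm:main}. Let $b,\Delta$ be positive integers with $\Delta\le b\le2\Delta$, and let $\cP$ be a nonempty set of good primes of degree $\Delta$. Then
\[
\frac{M_n(F;b)}{q^{(n+1)b}}\le\frac1{|\cP|}+\frac{7m^2}{q^{\Delta}}+\frac1{q^{(n+1)(b-\Delta)}}.
\]
\end{theorem}

The proof rests on two observations. First, in a sum modulo $\pi_1\pi_2$ we may shift the variable by multiples of both primes at once. One application of the Cauchy--Schwarz inequality then leaves only the autocorrelations of $\chi(F(x))$ modulo a single prime, and it suffices to show that these are $O(q^{-\Delta})$. Second, since $F$ is homogeneous, the autocorrelation at a shift $h$ does not change when $h$ is dilated. It is therefore determined by the mean square of the character sums along the lines of direction $h$, and Weil's bound gives exactly the saving required.

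The ingredients have the following antecedents. The sieve is Heath-Brown's square sieve \cite{HB84}, in the form given to it for higher powers by Munshi \cite{Mun09}; we record the ramified primes separately, as in \cite{BCLP23}. The shifting argument is a symmetric version of the $q$-analogue of van der Corput's method. That method was combined with the sieve in \cite{Pie06} and \cite[\S3]{HBP12}, where one shifts by multiples of one factor of the modulus. By Plancherel's formula, our mean square bound \eqref{eq:lines} is a second moment bound over a hyperplane, of the kind that Bonolis, Pierce and Woo \cite{BPW25} use for the degenerate strata of the Katz--Laumon stratification. Invariance under dilation is a familiar device; see for instance the proof of \cite[Lemma~8.2]{BCLP23}. Our contribution is to show that, combined in this way, these tools prove the whole theorem.

\subsection{Outline of the paper}
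In \S\ref{sec:prelim} we list the textbook results that we quote, and show that all but finitely many primes are good. In \S\ref{sec:sieve} we set up the sieve. In \S\ref{sec:shift} we reduce its one nontrivial term to autocorrelations, and in \S\ref{sec:weil} we bound these and obtain Theorem \ref{thm:sieve}. In \S\ref{sec:choice} we choose $\Delta$ and deduce Theorem \ref{thm:main}. No result of \cite{BCLP23} is used.

\section{Preliminaries on finite fields and reductions}\label{sec:prelim}

We write $\E_{x\in S}$ for the average over a nonempty finite set $S$, and $\partial_i$ for $\partial/\partial X_i$. Multiplicative characters are extended by $\chi(0)=0$. For an integer $c\ge0$, put
\[
\cA_c:=\{x\in\cO_K^{n+1}:\deg_T x_i<c\text{ for all }i\},
\]
where $\deg_T0=-\infty$. This is an additive group of order $q^{(n+1)c}$. If $\deg_T\pi\le c$, then reduction $\cA_c\to k_\pi^{n+1}$ is a surjective homomorphism, so $\cA_c$ is \emph{equidistributed} modulo $\pi$: all residue classes occur equally often.

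We quote four standard results. In the first three, $k$ is a finite field with $Q$ elements.
\begin{enumerate}
\item[(F1)] (Weil's bound \cite[Thm.~5.41]{LN97}.) If $\chi$ is a non-principal character of $k^*$, and $g\in k[X]$ has degree $d\ge1$ and no repeated root, then $|\sum_{t\in k}\chi(g(t))|\le(d-1)Q^{1/2}$.
\item[(F2)] (\cite[Thm.~6.13]{LN97}.) A nonzero polynomial of total degree at most $e$ in $r$ variables over $k$ vanishes on a proportion at most $e/Q$ of $k^r$.
\item[(F3)] (\cite[Thm.~I.7.2]{Har77}.) Any collection of at most $n$ forms of positive degree in $k[X_0,\dots,X_n]$ has a common zero in $\PP^n(\overline k)$.
\item[(F4)] (\cite[Thm.~2.2]{Ros02}.) The number of primes of degree $\Delta$ is $q^\Delta/\Delta+O(q^{\Delta/2}/\Delta)$.
\end{enumerate}

\begin{lemma}\label{lem:good}
Under the hypotheses of Theorem \ref{thm:main}, all but finitely many primes are good.
\end{lemma}

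\begin{proof}
We have $mF=\sum_iX_i\partial_iF$ and $m\ne0$ in $K$. A common zero of the $\partial_iF$ in $\PP^n(\overline K)$ would thus be a singular point of $F=0$, so there is none. By the Nullstellensatz, after clearing denominators, there exist $r\ge1$ and a nonzero $a\in\cO_K$ such that $aX_0^r,\dots,aX_n^r$ lie in the ideal of $\cO_K[X_0,\dots,X_n]$ generated by the $\partial_iF$. Every prime not dividing $a$ is good.
\end{proof}

\section{Initiating the sieve to prove Theorem \ref{thm:sieve}}\label{sec:sieve}

Let $b,\Delta,\cP$ be as in Theorem \ref{thm:sieve}. For each $\pi\in\cP$, choose a character $\chi_\pi$ of $k_\pi^*$ of order $\ell$, which is possible because $\ell\mid q-1$. For $x\in\cO_K^{n+1}$, put
\[
f_\pi(x):=\chi_\pi(F(x)),\qquad
\rho(x):=\frac{\#\{\pi\in\cP:\pi\mid F(x)\}}{|\cP|}.
\]
Suppose that $F(x)$ is an $\ell$-th power in $\cO_K$. Then $f_\pi(x)$ is $0$ if $\pi\mid F(x)$ and is $1$ otherwise, whence
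\[
\Big|\E_{\pi\in\cP}f_\pi(x)\Big|^2+2\rho(x)=(1-\rho(x))^2+2\rho(x)\ge1.
\]
The left-hand side is non-negative for every $x$. We average it over $\cA_b$, expand the square, and bound the diagonal terms trivially. This gives
\begin{equation}\label{eq:sieve}
\frac{M_n(F;b)}{q^{(n+1)b}}\le\frac1{|\cP|}+2\E_{x\in\cA_b}\rho(x)
+\frac1{|\cP|^2}\sum_{\substack{\pi_1,\pi_2\in\cP\\ \pi_1\ne\pi_2}}
\Big|\E_{x\in\cA_b}f_{\pi_1}(x)\overline{f_{\pi_2}(x)}\Big|.
\end{equation}
Following \cite{BCLP23}, we call the last two terms the \emph{ramified} and \emph{unramified} sieve terms.

The ramified term is immediate. For each $\pi\in\cP$, the form $F\bmod\pi$ is nonzero and $\cA_b$ is equidistributed modulo $\pi$. Hence (F2) gives
\begin{equation}\label{eq:ram}
\E_{x\in\cA_b}\rho(x)\le mq^{-\Delta}.
\end{equation}

\section{Reduction of the unramified sieve term to autocorrelations}\label{sec:shift}

For a finite field $k$ and a function $f:k^{n+1}\to\C$, define the \emph{autocorrelation}
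\[
C_f(h):=\E_{x\in k^{n+1}}f(x+h)\overline{f(x)}\qquad(h\in k^{n+1}).
\]
We regard a function on $k_\pi^{n+1}$ also as a function on $\cO_K^{n+1}$.

\begin{proposition}\label{prop:shift}
Let $\pi_1\ne\pi_2$ be primes of degree $\Delta$, and let $b$ be an integer with $\Delta\le b\le2\Delta$. For $i=1,2$, let $f_i:k_{\pi_i}^{n+1}\to\C$ satisfy $|f_i|\le1$ and $|C_{f_i}(h)|\le\delta$ for all $h\ne0$. Then
\[
\Big|\E_{x\in\cA_b}f_1(x)\overline{f_2(x)}\Big|\le q^{-(n+1)(b-\Delta)}+\delta.
\]
\end{proposition}

\begin{proof}
Put $\cH:=\cA_{b-\Delta}$ and
\[
g_1(x):=\E_{h\in\cH}f_1(x+\pi_2h),\qquad g_2(x):=\E_{h\in\cH}f_2(x+\pi_1h).
\]
For $h,h'\in\cH$, the translation $x\mapsto x+\pi_2h+\pi_1h'$ permutes $\cA_b$. It turns $f_1(x)$ into $f_1(x+\pi_2h)$ and $f_2(x)$ into $f_2(x+\pi_1h')$. Averaging over $h$ and $h'$, we obtain
\begin{equation}\label{eq:shift}
\E_{x\in\cA_b}f_1(x)\overline{f_2(x)}=\E_{x\in\cA_b}g_1(x)\overline{g_2(x)}.
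\end{equation}
Since $b\ge\Delta$, the group $\cA_b$ is equidistributed modulo $\pi_1$, and so
\[
\E_{x\in\cA_b}|g_1(x)|^2=\E_{h,h'\in\cH}C_{f_1}\big(\pi_2(h-h')\big).
\]
The coordinates of $h-h'$ have degree less than $b-\Delta\le\Delta$, so $\pi_2(h-h')$ vanishes modulo $\pi_1$ only when $h=h'$. Therefore $\E_{x\in\cA_b}|g_1(x)|^2\le|\cH|^{-1}+\delta$. The same bound holds for $g_2$ by symmetry. Now apply the Cauchy--Schwarz inequality to the right-hand side of \eqref{eq:shift}.
\end{proof}

\section{Application of the Weil bound to the autocorrelations}\label{sec:weil}

\begin{proposition}\label{prop:auto}
Let $k$ be a field with $Q$ elements, $\chi$ a non-principal character of $k^*$, and $n\ge2$. Let $G\in k[X_0,\dots,X_n]$ be a form of degree $m\ge2$ whose partial derivatives have no common zero in $\PP^n(\overline k)$. Put $f(x):=\chi(G(x))$. Then, for every nonzero $h\in k^{n+1}$,
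\[
|C_f(h)|\le\frac{6m^2}{Q}.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:auto}: sums along lines}
The hypothesis on $G$ is preserved by invertible linear changes of variables, so we may assume that $h=(1,0,\dots,0)$. We first prove that
\begin{equation}\label{eq:lines}
\E_{y\in k^n}\Big|\sum_{t\in k}f(t,y)\Big|^2\le3m^2Q.
\end{equation}

The form $G$ is irreducible. Indeed, if $G=G_1G_2$ with nonconstant factors, then $G_1$ and $G_2$ have a common projective zero by (F3), and every $\partial_iG$ vanishes there. Also $\partial_0G\ne0$, because the other $n$ partial derivatives have a common projective zero by (F3).

Now view $G$ as a polynomial in $X_0$ over $k(X_1,\dots,X_n)$, of degree $d$ with $1\le d\le m$. It is irreducible by Gauss's lemma and has nonzero derivative, so it is separable. Hence the product $D\in k[X_1,\dots,X_n]$ of its leading coefficient and its discriminant is nonzero. The discriminant has degree $2d-2$ in the coefficients, and so $\deg D\le(2d-1)m\le2m^2$.

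If $y\in k^n$ and $D(y)\ne0$, then $G(X_0,y)$ has degree $d$ and no repeated root. For such $y$, (F1) gives $|\sum_tf(t,y)|^2\le m^2Q$. By (F2), the remaining $y$ form a proportion at most $2m^2/Q$ of $k^n$, and for them we use the trivial bound $Q^2$. This proves \eqref{eq:lines}.

\subsection{Proof of Proposition \ref{prop:auto}: dilating the shift}
For $\lambda\in k^*$ we have $f(\lambda x)=\chi(\lambda)^mf(x)$, with $|\chi(\lambda)|=1$. The substitution $x\mapsto\lambda x$ therefore shows that $C_f(\lambda h)=C_f(h)$. Expanding the square in \eqref{eq:lines}, we find that
\[
\E_{y\in k^n}\Big|\sum_{t\in k}f(t,y)\Big|^2
=Q\sum_{\lambda\in k}C_f(\lambda h)
=Q\big(C_f(0)+(Q-1)C_f(h)\big).
\]
Thus $0\le C_f(0)+(Q-1)C_f(h)\le3m^2$. Since $0\le C_f(0)\le1$, it follows that
\[
|C_f(h)|\le\frac{3m^2}{Q-1}\le\frac{6m^2}{Q}.
\]
This completes the proof of Proposition \ref{prop:auto}.

\subsection{Proof of Theorem \ref{thm:sieve}}
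Each $\pi\in\cP$ is good, so Proposition \ref{prop:auto} applies to $f_\pi$, with $Q=q^\Delta$. By Proposition \ref{prop:shift}, the unramified term in \eqref{eq:sieve} is at most
\[
q^{-(n+1)(b-\Delta)}+6m^2q^{-\Delta}.
\]
By \eqref{eq:ram}, the ramified term is at most $2mq^{-\Delta}\le m^2q^{-\Delta}$. The theorem follows.

\section{Completing the proof of Theorem \ref{thm:main}: choice of \texorpdfstring{$\Delta$}{Delta}}\label{sec:choice}

We first check that $N(\Y,K,\eta;b)\le M_n(F;b)$. Represent a point counted by $N(\Y,K,\eta;b)$ by a vector $x$ with coprime coordinates in $\cO_K$. These have degree less than $b$. If $x_i\ne0$, then the equation of $\Y$ on the chart $X_i\ne0$ shows that $F(x)/x_i^m$ is an $\ell$-th power in $K$. So is $F(x)$, since $\ell\mid m$. As $\cO_K$ is integrally closed, $x$ is counted by $M_n(F;b)$.

It remains to bound $M_n(F;b)$. Since $M_n(F;b)=M_n(F;\lceil b\rceil)$, we may assume that $b$ is an integer. We may also assume that $b$ is large in terms of $n,q,F$, because the trivial bound covers bounded $b$. As in \cite[\S9]{BCLP23}, take
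\[
\Delta_0:=\frac{(n+1)b+\log_qb}{n+2},\qquad\Delta:=\lfloor\Delta_0\rfloor,
\]
so that
\[
b\,q^{-\Delta_0}=q^{-(n+1)(b-\Delta_0)}=\big(b\,q^{-b}\big)^{\frac{n+1}{n+2}}.
\]
We have $3b/4-1\le\Delta\le b$, and hence $\Delta\le b\le2\Delta$ once $b\ge4$. Let $\cP$ be the set of all good primes of degree $\Delta$. By (F4) and Lemma \ref{lem:good}, we have $|\cP|\ge q^\Delta/(2\Delta)$ for large $b$. Theorem \ref{thm:sieve} and the inequalities $\Delta_0-1<\Delta\le\Delta_0$ now give
\[
\frac{M_n(F;b)}{q^{(n+1)b}}
\le(2+7m^2)\,b\,q^{1-\Delta_0}+q^{-(n+1)(b-\Delta_0)}
\le8m^2q\,\big(b\,q^{-b}\big)^{\frac{n+1}{n+2}}.
\]
This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The proof of the bound for $M_n(F;b)$ did not use that $q$ is odd, that $\ell$ is prime, or that $\ell\mid m$. It applies to any divisor $\ell\ge2$ of $q-1$.

Moreover, nonsingularity and the condition $\car\F_q\nmid m$ may be replaced by the assumption that $F$ is absolutely irreducible and that $\partial_0F,\dots,\partial_nF$ are linearly independent over $K$. Both properties persist modulo all but finitely many primes: the first by Noether's theorem \cite[Ch.~V, Thm.~2A]{Sch76}, and the second because some maximal minor of the matrix of coefficients is nonzero. For such primes, the reduction $G$ is irreducible and satisfies $\partial_0G\ne0$ in every system of linear coordinates, which is all that \S\ref{sec:weil} needs. For forms, this gives a function field counterpart of the exponent in \cite[Thm.~1.1]{BPW25}.
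\end{remark}

\end{document}
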